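# The mixed spectral problem for Bessel operators with arbitrary real angular momentum

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the operator $-d^2/dx^2+\ell(\ell+1)x^{-2}+q$ on $(0,1)$, we characterize the sets $\Lambda$ for which $q|_{(a,1)}$ and the values of the Weyl function on $\Lambda$ determine $q$ in $L^p$. The criterion holds for each individual potential, all real $\ell\ge-\frac12$ and all $1\le p\le\infty$, except for the pair $(\ell,p)=(-\frac12,\infty)$, where we show that it fails. For real $\Lambda$ and $1<p<\infty$, it says that $\{e^{\pm i\sqrt\lambda t}\}_{\lambda\in\Lambda}$ is complete in the Sobolev space $H^{-2\ell-2,p'}(-2a,2a)$. When uniqueness fails, the solutions form an analytic manifold whose dimension does not depend on $q$.

## 1. Introduction

### 1.1. The problem

Fix $\ell\ge-\frac12$ and $0<a\le1$, and put
$$\nu=\ell+\tfrac12,\qquad \kappa=2\ell+2\ge1,\qquad u(t)=\sqrt{\pi t/2}\,J_\nu(t).$$
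The exponent conjugate to $p$ is $p'$. Let $\phi_q(\lambda,x)$ be the regular solution of
$$-\phi''+\frac{\ell(\ell+1)}{x^2}\phi+q\phi=\lambda\phi ,$$
normalized by $\phi_0(z^2,x)=z^{-\ell-1}u(zx)$ and $\phi_q/\phi_0\to1$ as $x\to0$. The Weyl function is $m_q=\phi_q(\cdot,1)/\phi_q'(\cdot,1)$. Put
$$W_{q,\tilde q}(\lambda)=(\phi_q\phi_{\tilde q}'-\phi_q'\phi_{\tilde q})(\lambda,1).$$

Throughout, $\Lambda\subset\mathbb C$ is a set with finite multiplicities, symmetric under complex conjugation. Vanishing on $\Lambda$ is always counted with multiplicity.

We say that $m_q=m_{\tilde q}$ on $\Lambda$ if $W_{q,\tilde q}$ vanishes on $\Lambda$. Equivalently, the two Weyl functions agree there to the prescribed orders as maps into the Riemann sphere. At a simple real point $\lambda$, this says that $\lambda$ is an eigenvalue of both operators for a common condition $y'(1)+\beta y(1)=0$, $\beta\in\mathbb R\cup\{\infty\}$. A double point also prescribes the norming constant [LX, §3].

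Let $X$ be a space of real functions on $(0,a)$, extended by zero to $(0,1)$. For real $q$ put
$$\mathcal S_X(q,\Lambda)=\{h\in X:\ m_{q+h}=m_q\text{ on }\Lambda\}.$$
We say that **$\Lambda$ determines $q$ in $X$** if this set is $\{0\}$. A system is *closed* in $L^p$ if no nonzero element of $L^p$ annihilates it.

### 1.2. Previous results

* For $\ell=0$, $1\le p\le\infty$ and real $\lambda_n\not\to-\infty$, Horváth [H] proved that uniqueness is equivalent to closedness of an exponential system. Horváth and Sáfár [HS] added norming constants.
* For integer $\ell$ and $1<p<\infty$, Xu, Yang and Bondarenko [XYB] proved that a closedness condition is sufficient. They proved necessity under an additional hypothesis. Liu and Xu [LX, Theorems 1.1–1.2] extended both statements to norming constants.
* Duan, Li and Liu [DLL, Theorem 1.1] obtained an unconditional equivalence for $\ell\in\mathbb N_0$, $p=2$ and distinct positive $\lambda_n$. They showed that $\Lambda$ determines all $L^2$ potentials if and only if $\{e^{\pm i\sqrt{\lambda_n}t}\}$, with $2\ell+2$ further exponentials, is complete in $L^2(-2a,2a)$. Their necessity proof constructs one particular pair of potentials with the same data.
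* For non-integer $\ell$, the results I know of are sufficient conditions only: [LX, Theorem 1.3] and [DLL, Theorem 1.3].

The opposite problem, with $q$ known near the singular endpoint, is treated in [XYBX] by reduction to a regular interval.

### 1.3. New results

Call $(X,q)$ **admissible** in either of the following cases.

**(A)** For some $2\le r<\infty$ and $0\le\gamma<\frac1{2r}$, we have $x^\gamma q\in L^1(0,1)$, and $X$ is a Banach space with continuous inclusions
$$L^r(0,a)\subset X\subset L^1_\gamma:=L^1((0,a),x^\gamma dx).$$

**(B)** $\ell>-\frac12$, $X=L^\infty(0,a)$ and $q\in L^2(0,1)$.

Thus $(L^p,q)$ is admissible for every $q\in L^p(0,1)$ unless $(\ell,p)=(-\frac12,\infty)$. For $p<\infty$ one may take any $q\in L^1+\mathbb Rx^{-1}$. One may also take $X=L^p+\mathbb Rx^{-1}$, which makes a Coulomb charge part of the unknown.

Define
$$Bg(\lambda)=\int_0^a g(x)\phi_0(\lambda,x)^2dx,\qquad Z_X(\Lambda)=\{g\in X:\ Bg\text{ vanishes on }\Lambda\}.$$
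The closed subspace $Z_X(\Lambda)$ does not involve $q$. For simple nonzero points, $Z_{L^p}(\Lambda)=\{0\}$ means that $\{xJ_\nu(\sqrt\lambda\,x)^2\}_{\lambda\in\Lambda}$ is closed in $L^p(0,a)$.

**Theorem 1.** *Let $(X,q)$ be admissible. There is a real-analytic map $\Phi_q:X\to X$ such that:*

1. *$W_{q,q+h}=B\Phi_q(h)$ for all $h\in X$;*
2. *$\|\Phi_q(h)\|_X\asymp\|h\|_X$ on each bounded subset of $X$;*
3. *$\Phi_q$ restricts to an analytic diffeomorphism between neighbourhoods of $0$.*

*Consequently, for every $\Lambda$,*
$$\Lambda\text{ determines }q\text{ in }X\iff Z_X(\Lambda)=\{0\}.$$
*In all cases, $\mathcal S_X(q,\Lambda)$ is a real-analytic manifold modelled on $Z_X(\Lambda)$.*

Let $\sqrt\Lambda=\{\zeta:\zeta^2\in\Lambda\}$. Give $\zeta$ the multiplicity $k_\zeta$ of $\zeta^2$, doubled if $\zeta=0$, and put
$$E(\Lambda)=\{t^je^{i\zeta t}:\ \zeta\in\sqrt\Lambda,\ 0\le j<k_\zeta\}.$$
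We write $H^{s,p}(\mathbb R)$ for the Bessel potential space, and $H^{s,p}(-2a,2a)$ for the space of its restrictions.

**Theorem 2.** *Let $\Lambda\subset\mathbb R$ and let $(L^p,q)$ be admissible.*

*(a) Let $\ell\ge-\frac12$ and $1<p<\infty$. Then $\Lambda$ determines $q$ in $L^p$ if and only if $E(\Lambda)$ is complete in $H^{-2\ell-2,p'}(-2a,2a)$.*

*(b) Suppose that $2\ell\in\mathbb Z$ and $1<p<\infty$, or that $\ell\in\mathbb N_0$ and $1\le p\le\infty$. Choose distinct $\zeta_1,\dots,\zeta_{2\ell+2}\notin\sqrt\Lambda$. Then $\Lambda$ determines $q$ in $L^p$ if and only if $E(\Lambda)\cup\{e^{i\zeta_jt}\}_{j=1}^{2\ell+2}$ is closed in $L^p(-2a,2a)$.*

The main theorem of [DLL] follows from the case $\ell\in\mathbb N_0$, $p=2$ of (b). Even there, our result is stronger: incompleteness gives non-uniqueness at every potential. Part (b) covers radial Schrödinger operators in all dimensions $\ge2$; even dimensions correspond to half-integer $\ell$. For $2\ell\notin\mathbb Z$, no number of added exponentials gives the right criterion (Section 6).

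**Corollary 3 (sharp Hochstadt–Lieberman theorem).** *Let $a=\frac12$, $1\le p<\infty$, and let $(L^p,q)$ be admissible. Let $\Lambda$ be the spectrum for the boundary parameter $\beta$, with any $k$ eigenvalues removed. Then $\Lambda$ determines $q$ in $L^p$ if and only if*
$$2k\le\ell+2-\tfrac1p\quad(\beta=\infty),\qquad\qquad 2k\le\ell+3-\tfrac1p\quad(\beta\in\mathbb R).$$

For $q\in L^1$, sufficiency also follows from [LX, Theorem 1.3]. The corollary shows that this bound is exact for every $\ell$, $p$ and $q$ in its range.

**Proposition 4.** *For $\ell=-\frac12$ there is a set $\Lambda\subset\mathbb C$ with $Z_{L^\infty}(\Lambda)=\{0\}$ that does not determine $q=0$ in $L^\infty$.*

We give no criterion for this exceptional pair. In the other cases with non-integer $\ell$ and $p\in\{1,\infty\}$, we obtain the criterion in the Bessel form of Theorem 1 only.

The idea of writing the Wronskian as a fixed linear transform of a nonlinear function of $\tilde q-q$, and then inverting that function locally, is Horváth's [H]. In [XYB, LX] the fixed transform is the cosine transform, and invertibility of the resulting operator is the additional hypothesis. We use $B$ instead. The operator is then a Volterra perturbation of the identity and is always invertible.

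In the proofs, function spaces are complexified when needed.

## 2. Estimates for the solutions

Write $\lambda=z^2$ and $\omega(x)=x/(1+|z|x)$. We use the following facts from [KST, Lemma 2.2 and its proof, Lemmas A.1–A.2]. If $x(1-\log x)q\in L^1$, then $\phi_q=\sum_{n\ge0}\phi_q^{(n)}$, where
$$\phi^{(0)}_q=\phi_0,\qquad \phi_q^{(n+1)}(\lambda,x)=\int_0^xG(\lambda,x,y)q(y)\phi_q^{(n)}(\lambda,y)\,dy$$
and $G$ is the free Green function of the initial value problem. Moreover,
$$|\phi_q^{(n)}|\le C\omega(x)^{\ell+1}e^{|\operatorname{Im}z|x}\frac{(C\varepsilon_q)^n}{n!},\qquad \varepsilon_q=\int_0^x\omega(y)(1-\log y)|q(y)|\,dy, \tag{1}$$
$$|\phi_0'|\le C\omega(x)^\ell e^{|\operatorname{Im}z|x},\qquad |\phi_q'-\phi_0'|\le C_q\,\omega(x)^\ell e^{|\operatorname{Im}z|x}\varepsilon_q. \tag{2}$$
These bounds come from iterating bounds on $\phi_0$ and $G$, so they hold for complex $q$ too. By (1), $\phi_q$ depends holomorphically on $q\in L^1_\gamma$ for $\gamma<1$.

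By (1) and (2), the Wronskian of $\phi_q$ and $\phi_{q+h}$ tends to zero as $x\to0$. Its derivative is $h\phi_q\phi_{q+h}$. Hence
$$W_{q,q+h}=\int_0^ah\,\phi_q\phi_{q+h}\,dx. \tag{3}$$

For $z>0$, with $v(t)=-\sqrt{\pi t/2}\,Y_\nu(t)$, we have
$$G(z^2,x,y)=z^{-1}\big[u(zx)v(zy)-v(zx)u(zy)\big].$$
Put $\theta=\ell\pi/2$. The standard Bessel asymptotics give, uniformly for $t>0$,
$$u(t)^2=\sin^2(t-\theta)+O\Big(\frac1{1+t}\Big),\qquad u(t)v(t)=\sin(t-\theta)\cos(t-\theta)+O\Big(\frac1{1+t}\Big). \tag{4}$$

For an entire function $F$, write $F^\sharp(z)=z^\kappa F(z^2)$ for $z>0$. By (4) and the Riemann–Lebesgue lemma,
$$\lim_{z\to+\infty}(Bg)^\sharp(z)=\frac12\int_0^ag\qquad(g\in L^1). \tag{5}$$

## 3. The range of $B$

The product formula [W, §5.4] gives
$$2u(t)^2=\sqrt\pi\sum_{k\ge0}\frac{(-1)^k\,\Gamma(\nu+k+\frac12)}{k!\,\Gamma(2\nu+k+1)\Gamma(\nu+k+1)}\,t^{\kappa+2k}. \tag{6}$$
Thus the Taylor coefficients of $Bg$ are nonzero multiples of the moments $\int_0^a x^{\kappa+2k}g\,dx$. By the Weierstrass theorem, **$B$ is injective on $L^1_\gamma$** for $\gamma<1$. In particular, $g$ is real if $Bg$ is real on $\mathbb R$.

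We compare $B$ with the Hankel transform
$$\mathcal H_\mu f(x)=\int_0^\infty f(z)\sqrt{zx}\,J_\mu(zx)\,dz\qquad(\mu\ge-\tfrac12),$$
which is a unitary involution of $L^2(0,\infty)$. We use two classical theorems.

* **Hankel–Paley–Wiener theorem** [Gr]. If $f\in L^2(0,\infty)$ and $z^{-\mu-1/2}f(z)$ extends to an even entire function of exponential type at most $b$, then $\mathcal H_\mu f=0$ a.e. on $(b,\infty)$.
* **Guy's transplantation theorem** [Gu]; see also [Sk]. For $\mu,\mu'\ge-\frac12$ and $1<p<\infty$, one has $\|\mathcal H_\mu\mathcal H_{\mu'}f\|_p\le C\|f\|_p$ for $f\in L^2\cap L^p(0,\infty)$.

Put
$$w(t)=\sqrt{\pi t}\,J_{\kappa-1/2}(2t)=\sqrt\pi\sum_{k\ge0}\frac{(-1)^kt^{\kappa+2k}}{k!\,\Gamma(2\nu+k+\frac32)},\qquad Tg(z^2)=z^{-\kappa}\int_0^ag(x)w(zx)\,dx.$$
For $s=\kappa+2k$, the coefficient of $t^s$ in $w$ is $N(s)$ times its coefficient in $2u^2$, where
$$N(s)=\frac{\Gamma(\frac{s+1}2)\,\Gamma(\frac{s+1}2+\nu)}{\Gamma(\frac s2)\,\Gamma(\frac s2+\nu+1)}.$$
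Let $L^p_0$ be the subspace of $L^p(0,a)$ consisting of functions with integral zero.

**Lemma 5.** *There are $\delta>0$ and a function*
$$n(\xi)=n_1\log\xi+n_0+O(\xi^\delta),\qquad 0<\xi<1, \tag{7}$$
*with $n_1\ne0$ exactly when $\ell=-\frac12$, such that*
$$\mathcal Ng(t)=g(t)+\int_t^an(t/x)\,g(x)\frac{dx}x$$
*is bounded from $L^p$ to $L_0^p$ for $1\le p<\infty$, and $T=2B\mathcal N$. For $1<p<\infty$ we have $T(L^p)=B(L^p_0)$.*

*Proof.* Choose $0<\delta<1$, with $\delta<2\nu$ if $\nu>0$. In the half-plane $\operatorname{Re}s\ge-1-\delta$, the only pole of $N$ is at $-1$. It is simple if $\nu>0$ and double if $\nu=0$. Stirling's formula gives $N(s)=1+c/s+O(|s|^{-2})$ at infinity in this half-plane.

Subtract from $N$ the constant $1$, the principal part at $-1$, and a suitable multiple of $1/(s+2)$. The remainder $N_*$ is holomorphic and $O(|s|^{-2})$ in the half-plane. Therefore
$$n_*(\xi)=\frac1{2\pi i}\int_{\operatorname{Re}\zeta=-1-\delta}N_*(\zeta)\xi^{-\zeta-1}d\zeta=O(\xi^\delta),$$
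and Cauchy's formula gives $\int_0^1n_*(\xi)\xi^sd\xi=N_*(s)$. The functions $(s+1)^{-2}$, $(s+1)^{-1}$ and $(s+2)^{-1}$ are the corresponding transforms of $-\log\xi$, $1$ and $\xi$. We obtain $n$ as in (7) with
$$N(s)=1+\int_0^1n(\xi)\xi^sd\xi\qquad(s\ge0).$$

By Minkowski's inequality, the norm of $\mathcal N$ on $L^p$ is at most $1+\int_0^1|n(\xi)|\xi^{1/p-1}d\xi<\infty$. By Fubini's theorem,
$$\int_0^at^s\mathcal Ng\,dt=N(s)\int_0^ax^sg\,dx\qquad(s\ge0).$$
Since $N(0)=0$, the range lies in $L^p_0$. Comparing Taylor coefficients gives $T=2B\mathcal N$.

In $\operatorname{Re}s\ge-1$, the only pole of $1/N$ is a simple one at $0$. The same argument gives
$$1/N(s)=1+\int_0^1\tilde n(\xi)\xi^sd\xi\quad(s>0),\qquad \tilde n(\xi)=c_0/\xi+O(1).$$
Define $\mathcal M$ like $\mathcal N$, with $\tilde n$ in place of $n$. For $g\in L^p_0$, the term $c_0/\xi$ contributes
$$\frac{c_0}t\int_t^ag=-\frac{c_0}t\int_0^tg.$$
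By the Hardy and Minkowski inequalities, $\mathcal Mg\in L^p$ when $1<p<\infty$. Comparing coefficients gives $2Bg=T\mathcal Mg$. ∎

**Lemma 6.** *Let $0<b\le a$ and $2\le r\le\infty$, with $\ell>-\frac12$ if $r=\infty$. Suppose that $F$ is entire, that $F(z^2)$ has exponential type at most $2b$, and that $F^\sharp\in L^2\cap L^{r'}(0,\infty)$. Then $F=Bg$, where $g\in L^r_0$ vanishes on $(b,a)$ and*
$$\|g\|_r\le C\|F^\sharp\|_{r'}.$$

*Proof.* Define, in the $L^2$ sense,
$$g_0(x)=\frac4\pi\int_0^\infty F^\sharp(z)\,w(zx)\,dz. \tag{8}$$
By the Hankel–Paley–Wiener theorem, $g_0=0$ on $(b,\infty)$. Hankel inversion gives $F=Tg_0$. Since $w$ is bounded, interpolation between $L^1\to L^\infty$ and $L^2\to L^2$ gives $\|g_0\|_r\le C\|F^\sharp\|_{r'}$.

Put $g=2\mathcal Ng_0$. It vanishes on $(b,a)$, and Lemma 5 completes the proof for $r<\infty$.

If $r=\infty$, then $n_1=0$, so
$$\mathcal Ng_0(t)=n_0\int_t^ag_0(x)\frac{dx}x+O(\|g_0\|_\infty).$$
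We have $w(t)=O(t)$ at zero and $w(t)=\cos(2t-\kappa\pi/2)+O(1/t)$ at infinity. So the integrals of $w(t)/t$ over subintervals of $(0,\infty)$ are uniformly bounded. By (8) and Fubini's theorem, $|\int_t^ag_0\,dx/x|\le C\|F^\sharp\|_1$. ∎

## 4. Proof of Theorem 1

For complex potentials $q,\tilde q$ on $(0,a)$, put
$$F_h(\lambda)=\int_0^ah\,(\phi_q\phi_{\tilde q}-\phi_0^2)\,dx.$$

**Lemma 7.** *Let $r,\gamma,X$ be as in (A), and let $q,\tilde q$ have norm at most $R$ in $L^1_\gamma$. There is a linear operator $K=K_{q,\tilde q}:L^1_\gamma\to L^r$, of norm at most $C_R$, such that $F_h=BKh$. The operator $I+K$ is invertible on $X$, and its inverse has norm at most $C_R$.*

*Proof.* Since $2\gamma<1/r$, we can choose $\sigma$ with
$$1/r'+\gamma<\sigma<1-\gamma.$$
In particular $\sigma>\frac12$. For $y\le x$,
$$\omega(y)(1-\log y)\le\omega(x)^\sigma y^{1-\sigma}(1-\log y)\le C\omega(x)^\sigma y^\gamma.$$
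Therefore
$$\varepsilon_q\le C\omega(x)^\sigma\int_0^xy^\gamma|q(y)|\,dy, \tag{9}$$
and (1) gives
$$|\phi_q\phi_{\tilde q}-\phi_0^2|\le C_R\,\omega(x)^{\kappa+\sigma}e^{2|\operatorname{Im}z|x}.$$
Thus $F_h$ is entire. If $h=0$ on $(b,a)$, then $F_h(z^2)$ has type at most $2b$.

Since $|z|\omega\le1$, we have $|F_h^\sharp(z)|\le C_R\int_0^a|h|\,\omega^\sigma dx$. For $s\in\{r',2\}$,
$$\|\omega(x)^\sigma\|_{L^s((0,\infty),dz)}=Cx^{\sigma-1/s}\le Cx^\gamma.$$
Minkowski's inequality gives $\|F_h^\sharp\|_s\le C_R\|h\|_{L^1_\gamma}$. By Lemma 6, $Kh=B^{-1}F_h$ is well defined and satisfies the stated bound. Moreover, $Kh=0$ on $(b,a)$ whenever $h=0$ there.

Divide $(0,a)$ into $M$ equal intervals, numbered from left to right. Let $P_j$ be multiplication by the indicator of the $j$th interval. The support property says that $P_iKP_j=0$ for $i>j$. By Hölder's inequality,
$$\|P_jKP_j\|_{L^1_\gamma\to L^1_\gamma}\le C_RM^{-1/r'}\le\tfrac12$$
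for $M=M(R)$ large enough. So $I+K$ is block triangular on $L^1_\gamma$ with invertible diagonal blocks. It is therefore invertible, with a bound that is uniform for the given $R$.

Finally, $K$ maps $L^1_\gamma$ boundedly into $X$. The identity
$$(I+K)^{-1}=I-K(I+K)^{-1} \tag{10}$$
gives the assertion on $X$. ∎

**Lemma 8.** *If $\|q\|_2,\|\tilde q\|_2\le R$, then $\|F_h^\sharp\|_1\le C_R\|h\|_2$. If also $\ell>-\frac12$, then $K:L^2\to L^\infty$ and $(I+K)^{-1}:L^\infty\to L^\infty$ have norms at most $C_R$.*

*Proof.* The range $z\le1$ is covered by the bound in Lemma 7, so let $z\ge1$. Now $\varepsilon_q\le C\|q\|_2/(1+z)$. With $Q=q+\tilde q$, (1) gives
$$F_h^\sharp(z)=\frac1z\iint_{0<y<x<a}h(x)Q(y)\big[u^2(zx)(uv)(zy)-(uv)(zx)u^2(zy)\big]dy\,dx+O(\|h\|_2z^{-2}).$$
By (4), the bracket equals
$$\tfrac14\big[\sin 2z(x-y)-\sin(2zx-2\theta)+\sin(2zy-2\theta)\big]+O\big((1+zy)^{-1}\big).$$
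By Cauchy–Schwarz, the error contributes $O(\|h\|_2z^{-3/2})$ to $F_h^\sharp$.

The three sine terms contribute $z^{-1}$ times linear combinations of the Fourier transforms, at $\pm2z$, of the following functions on $(0,a)$:
$$t\mapsto\int_0^{a-t} h(y+t)Q(y)\,dy,\qquad x\mapsto h(x)\int_0^xQ,\qquad y\mapsto Q(y)\int_y^ah.$$
Each has $L^2$ norm at most $C_R\|h\|_2$. Plancherel's theorem and Cauchy–Schwarz give the bound on $\|F_h^\sharp\|_1$.

Lemma 6 with $r=\infty$ now bounds $K:L^2\to L^\infty$. Lemma 7 with $X=L^2$, together with (10), bounds the inverse. ∎

*Proof of Theorem 1.* Define
$$\Psi(h)=K_{q,q+h}h,\qquad \Phi_q(h)=h+\Psi(h).$$
Property 1 is (3). It also shows that $\Phi_q(h)$ is real for real $h$. Property 2 follows from the bounds on $(I+K_{q,q+h})^{\pm1}$ in Lemmas 7 and 8.

To prove analyticity, put $r=\infty$ in case (B). In both cases $\Psi$ maps the complexification of $X$ into $L^r$ and is bounded on bounded sets. For each $\lambda$, the function
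$$h\mapsto\int_0^a\Psi(h)\,\phi_0(\lambda,\cdot)^2dx=W_{q,q+h}(\lambda)-Bh(\lambda)$$
is holomorphic, by (1) and (3). Since $B$ is injective on $L^r$, the functions $\phi_0(\lambda,\cdot)^2$ span a dense subspace of $L^{r'}$. Hence $h\mapsto\int\Psi(h)\psi$ is holomorphic for every $\psi\in L^{r'}$. Together with local boundedness, this implies that $\Psi$ is holomorphic with values in $L^r$, and so in $X$.

Differentiating property 1 at $h=0$ and using injectivity of $B$ gives $D\Phi_q(0)=I+K_{q,q}$. This operator is invertible. The analytic inverse function theorem gives property 3.

By property 1,
$$\mathcal S_X(q,\Lambda)=\Phi_q^{-1}(Z_X(\Lambda)).$$
If $Z_X(\Lambda)=\{0\}$, property 2 shows that this set is $\{0\}$. Otherwise property 3 provides nonzero elements arbitrarily close to $0$.

If $h_0\in\mathcal S_X(q,\Lambda)$, then $(X,q+h_0)$ is admissible and $\mathcal S_X(q,\Lambda)=h_0+\mathcal S_X(q+h_0,\Lambda)$. Thus $h\mapsto\Phi_{q+h_0}(h-h_0)$ is an analytic chart of $X$ near $h_0$. It carries the solution set onto an open subset of $Z_X(\Lambda)$. ∎

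## 5. Proof of Theorem 2

Write $Z=Z_{L^p}(\Lambda)$. Since $\Lambda$ is real, if $Bg$ vanishes on $\Lambda$, then the real and imaginary parts of $g$ lie in $Z$. So we may work with complex functions.

**Step 1. If $Z\ne\{0\}$, then $Z\cap L^p_0\ne\{0\}$.**

Suppose $g\in Z$ and $\int g\ne0$. The function $F=Bg$ has order at most $\frac12$. By (5), it has finitely many positive zeros and tends to zero as $\lambda\to+\infty$.

If all its zeros were real, Hadamard's theorem would give $F(\lambda)=P(\lambda)\prod_n(1+\lambda/\tau_n)$, with a nonzero polynomial $P$ and $\tau_n>0$. Such a function does not tend to zero at $+\infty$. So $F$ has a non-real zero $\lambda_0$.

The function $F_1=F/(\lambda-\lambda_0)$ vanishes on $\Lambda$, and $F_1^\sharp(z)=O(z^{-2})$. Lemma 6 with $r=\max(p,2)$ gives $F_1\in B(L^p_0)$, as required.

**Step 2. Identification of $B(L^p_0)$.**

Let $V$ be the space of $f\in H^{\kappa,p}(\mathbb R)$ supported in $[-2a,2a]$. When $\ell\in\mathbb N_0$ and $p\in\{1,\infty\}$, use $W^{\kappa,p}$ instead. With $\hat f(z)=\int f(t)e^{izt}dt$, we claim that
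$$\{z\mapsto Bg(z^2):g\in L^p_0\}=\{\hat f:\ f\in V\text{ even}\}. \tag{11}$$

*The case $1<p<\infty$.* By Lemma 5 we may replace $B(L^p_0)$ by $T(L^p)$. Let $g\in L^2\cap L^p(0,a)$. The even entire function $Tg(z^2)$ has type at most $2a$, and on $\mathbb R$ it is bounded by $C\|g\|_1(1+|z|)^{-\kappa}$. By the Paley–Wiener theorem it equals $\hat f$, with $f$ even and supported in $[-2a,2a]$. Since $\kappa\ge1$, the Hausdorff–Young inequality gives
$$\|f\|_p\le C\|f\|_{\max(p,2)}\le C\|g\|_1.$$

The Fourier transform of $|D|^\kappa f$ is $\sqrt{\pi/2}\,(\mathcal H_{\kappa-1/2}g)(2|z|)$. Thus, on $(0,\infty)$, the function $|D|^\kappa f$ is a constant multiple of a fixed dilate of $\mathcal H_{-1/2}\mathcal H_{\kappa-1/2}g$. Guy's theorem, applied in both directions, gives $\||D|^\kappa f\|_p\asymp\|g\|_p$. By the standard equivalence of norms [St, Ch. V, §3.2],
$$\|f\|_{H^{\kappa,p}}\asymp\|f\|_p+\||D|^\kappa f\|_p\asymp\|g\|_p.$$

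So $g\mapsto f$ extends to an isomorphism of $L^p(0,a)$ onto a closed subspace of the even part of $V$, and the identity $\hat f(z)=Tg(z^2)$ persists. The range contains every even $f\in C_c^\infty(-2a,2a)$, because (8) then supplies a bounded preimage. Such functions are dense in the even part of $V$, by dilation and mollification. This proves (11).

*The case $\ell\in\mathbb N_0$, $1\le p\le\infty$.* We use the index-reduction operators of Guillot–Ralston and Rundell–Sacks [GR, RS]. For $1\le j\le\ell$ put
$$S_jg(t)=g(t)-4jt^{2j-1}\int_t^a\frac{g(x)}{x^{2j}}dx,\qquad A_jg(t)=g(t)-\frac{4j}{t^{2j+1}}\int_0^tx^{2j}g(x)\,dx.$$
Both are bounded on $L^p$ by Minkowski's inequality. Fubini's theorem gives their action on the moments $\int_0^ax^sg\,dx$, $s\ge0$:

* $S_j$ multiplies the $s$th moment by $\frac{s-2j}{s+2j}$.
* If the $2j$th moment of $g$ vanishes, then $A_j$ multiplies its $s$th moment by $\frac{s+2j}{s-2j}$ for $s\ne2j$.

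Let $U\subset L^p(0,a)$ be the annihilator of $1,x^2,\dots,x^{2\ell}$. Then $S_1\cdots S_\ell$ maps $L^p_0$ into $U$, and $A_\ell\cdots A_1$ maps $U$ into $L^p_0$.

By (6) and the duplication formula, for $s=\kappa+2k$ the coefficient of $t^s$ in $2u^2$ is
$$(-1)^{\ell+1}\prod_{j=1}^\ell\frac{s-2j}{s+2j}$$
times its coefficient in $\cos2t$. Comparing Taylor coefficients therefore gives
$$\{Bg(z^2):g\in L^p_0\}=\Big\{z^{-\kappa}\int_0^ag(x)\cos2zx\,dx:\ g\in U\Big\}. \tag{12}$$
The functions $g(|t|/2)$ with $g\in U$ are exactly the $\kappa$th derivatives of the even elements of $V$. So (12) proves (11).

**Step 3. Conclusion.**

Suppose $0\ne f\in V$ and $\hat f$ vanishes on $\sqrt\Lambda$. The transforms of the even and odd parts of $f$ also vanish there. If $f$ is odd, its compactly supported primitive is a nonzero even element of $V$, with transform $i\hat f(z)/z$. This still vanishes on $\sqrt\Lambda$, since the multiplicity prescribed at $0$ is even.

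Together with Steps 1–2 and Theorem 1, this shows that $\Lambda$ fails to determine $q$ exactly when some nonzero $f\in V$ annihilates $E(\Lambda)$.

For $1<p<\infty$, the space $V$ is the dual of $H^{-\kappa,p'}(-2a,2a)$. The Hahn–Banach theorem gives (a).

In (b), $\kappa$ is an integer and $V$ consists of the $W^{\kappa,p}(\mathbb R)$ functions supported in $[-2a,2a]$. Let $P(z)=\prod_{j=1}^\kappa(z-\zeta_j)$. By variation of constants, $P(i\,d/dt)$ maps $V$ bijectively onto
$$\{g\in L^p(-2a,2a):\ \hat g(\zeta_1)=\dots=\hat g(\zeta_\kappa)=0\}.$$
It multiplies Fourier transforms by $P$, which has no zeros on $\sqrt\Lambda$. This gives (b). ∎

Step 1 and (12) also show that the cosine-system conditions of [XYB] and [LX, Theorem 1.1] are necessary at every $q$, with no additional hypothesis.

## 6. Sharp thresholds

For regularly distributed $\Lambda$, the dimension of the solution manifold can be computed.

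**Theorem 9.** *Let $1\le p<\infty$. Let $\Lambda$ be the zero set of a real entire function $\Delta$ such that, for some real $\rho$ and $c\ne0$,*
$$\Delta(z^2)=cz^{-\rho}\Big(\cos\big(2az-\tfrac{\pi\rho}2\big)+O\big(|z|^{-1/2}e^{2a|\operatorname{Im}z|}\big)\Big),\qquad z\to\infty,\quad\operatorname{Re}z\ge0. \tag{13}$$
*Then*
$$\dim Z_{L^p}(\Lambda)=\#\{j\in\mathbb N_0:\ \rho-2j>2\ell+3-\tfrac1p\}.$$

*Proof.* Note that $2\ell+3-1/p=\kappa+1/p'$.

Let $0\ne g\in Z_{L^p}(\Lambda)$, so that $P=Bg/\Delta$ is entire. Consider large half-circles $|z|=R$, $\operatorname{Re}z\ge0$, with $2aR-\pi\rho/2\in\pi\mathbb Z$. On them,
$$|\Delta(z^2)|\ge c_1R^{-\rho}e^{2a|\operatorname{Im}z|},\qquad |Bg(z^2)|\le Ce^{2a|\operatorname{Im}z|}.$$
By Cauchy's estimates $P$ is a polynomial, say of degree $j$.

As $y\to+\infty$,
$$|Bg(-y^2)|\le Cy^{-\kappa}\int_0^a|g(x)|e^{2yx}dx=o\big(y^{-\kappa-1/p'}e^{2ay}\big).$$
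For the last step, apply Hölder's inequality on $(a-\eta,a)$ and use that $\|g\|_{L^p(a-\eta,a)}\to0$ as $\eta\to0$. Since $|\Delta(-y^2)|\asymp y^{-\rho}e^{2ay}$, we get $\rho-2j>\kappa+1/p'$. This proves the upper bound on the dimension.

For the lower bound, $\lambda^j\Delta$ satisfies (13) with $\rho-2j$ in place of $\rho$. So it suffices to show that $\Delta\in B(L^p)$ whenever $\alpha:=\rho-\kappa>1/p'$. If $\alpha>\frac12$, this follows from Lemma 6 with $r=\max(p,2)$, because $\Delta^\sharp(z)=O(z^{-\alpha})$.

Suppose $1/p'<\alpha\le\frac12$, so that $p<2$. Choose $g_1\in L^p_0$ that is smooth on $(0,a)$, vanishes near $0$, and equals $(a-x)^{\alpha-1}$ near $a$. The standard endpoint expansion is
$$\int_0^ag_1e^{2izx}dx=\Gamma(\alpha)(2z)^{-\alpha}e^{i(2az-\pi\alpha/2)}+O(1/z),\qquad z\to+\infty.$$
With (4), it gives
$$(Bg_1)^\sharp(z)=\tfrac12\Gamma(\alpha)(2z)^{-\alpha}\cos\big(2az-\tfrac{\pi\rho}2\big)+O(1/z).$$
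Hence $(\Delta-c_2Bg_1)^\sharp(z)=O(z^{-\alpha-1/2})$ for a suitable $c_2$. By Lemma 6, $\Delta-c_2Bg_1\in B(L^2)\subset B(L^p)$. ∎

*Proof of Corollary 3.* The eigenvalues are the zeros, all simple, of $\phi_q(\cdot,1)$ if $\beta=\infty$, and of $(\phi_q'+\beta\phi_q)(\cdot,1)$ otherwise. Divide this function by the $k$ linear factors of the removed eigenvalues.

By (1), (2), (9) and the Bessel asymptotics, the quotient satisfies (13) with $a=\frac12$. The exponent is $\rho=\ell+1+2k$ if $\beta=\infty$, and $\rho=\ell+2k$ otherwise. By Theorems 1 and 9, uniqueness holds exactly when $\rho\le2\ell+3-1/p$. ∎

**Example.** Let $j_{\mu,n}$ be the positive zeros of $J_\mu$, where $\mu>-1$. Apply Theorem 9 to $\Delta(z^2)=z^{-\mu}J_\mu(2az)$, for which $\rho=\mu+\frac12$. The set $\{(j_{\mu,n}/2a)^2\}_{n\ge1}$ determines $q$ in $L^p$ if and only if
$$\mu\le2\ell+\tfrac52-\tfrac1p.$$
So different values of $\ell$ have different families of determining sets.

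Let $1<p<\infty$. By Theorem 2(b), closedness after adding $M\ge1$ exponentials is the criterion for angular momentum $M/2-1$. Closedness with none added implies the criterion for angular momentum $-\frac12$. Therefore, when $2\ell\notin\mathbb Z$, no fixed number of added exponentials characterizes uniqueness.

## 7. Proof of Proposition 4

Let $\ell=-\frac12$, so that $\kappa=1$ and $w(t)=\sin2t$. Take $q=0$ and $h=c\mathbf 1_{(0,a)}$ with $c>0$ small. Then $\phi_h(\lambda,x)=\phi_0(\lambda-c,x)$ for $x\le a$.

Let $\Lambda$ be the zero set of $W=W_{0,h}$. By construction, $\Lambda$ does not determine $0$ in $L^\infty$. We show that $Z_{L^\infty}(\Lambda)=\{0\}$.

By Theorem 1 with $X=L^2$ and the proof of Lemma 6,
$$W=Bg_*,\qquad g_*=h+2\mathcal Ng_0,$$
where $g_0$ is given by (8) for $F=W-Bh$. By Lemma 8, $F^\sharp\in L^1$, so $g_0$ is bounded.

**The function $g_*$ is unbounded.** Put $A(\lambda)=\int_0^a\phi_0(\lambda,x)^2dx$. The term of $\phi_h$ linear in $c$ is $-c\,\partial_\lambda\phi_0$. Hence (1) gives
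$$F^\sharp(z)=-\tfrac12c^2zA'(z^2)+O\big(c^3(1+z)^{-2}\big).$$
Since $A(0)>0$ and $A(+\infty)=0$, for small $c$ we have
$$\int_0^\infty F^\sharp dz=\tfrac14c^2A(0)+O(c^3)\ne0.$$
As $g_0$ vanishes on $(a,\infty)$, Fubini's theorem and dominated convergence give
$$\psi(y):=\int_y^ag_0(x)\frac{dx}x=\frac4\pi\int_0^\infty F^\sharp(z)\int_{zy}^\infty\frac{\sin2t}t\,dt\,dz\ \longrightarrow\ 2\int_0^\infty F^\sharp dz\qquad(y\to0).$$
By (7),
$$\mathcal Ng_0(t)=-n_1\int_t^a\psi(y)\frac{dy}y+O(1).$$
Here $n_1\ne0$ and $\psi(0+)\ne0$, so $g_*\notin L^\infty$.

**Every $g\in Z_{L^\infty}(\Lambda)$ is a multiple of $g_*$.** The quotient $Bg(z^2)/W(z^2)$ is an even entire function of order at most one. It is bounded on the real axis by (5), since $\int g_*=ca\ne0$.

For $\lambda\le0$, the power series of $\phi_0$ shows that $\phi_0(\lambda-c,x)\ge\phi_0(\lambda,x)>0$. Hence, by (3),
$$|Bg(\lambda)|\le\|g\|_\infty A(\lambda)\le c^{-1}\|g\|_\infty W(\lambda).$$
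So the quotient is bounded on the imaginary axis too. By the Phragmén–Lindelöf principle in each quadrant and Liouville's theorem, it is constant. Since $B$ is injective, $g$ is a multiple of $g_*$.

As $g$ is bounded and $g_*$ is not, $g=0$. ∎
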